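\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Perm}{Perm}

\title{The Le Cam deficiency between shuffled regression,\\ unlinked regression, and deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In shuffled regression, covariates and responses come from the same units but their pairing is lost. In unlinked regression they come from different units. Durot and Mukherjee asked whether these two experiments and deconvolution are asymptotically equivalent in the sense of Le Cam. We compute the limits of both deficiencies between a shuffled sample of size $n$ and an unlinked sample of size $cn$, for every $c>0$. The result holds for bounded monotone links in any dimension, for supersmooth and ordinary smooth errors, and for random and fixed designs. At equal sample sizes, equivalence fails unless the noise level diverges. There is, however, an exact exchange rate, given by the strong data processing constant $\eta$ of the noise. With a known or fixed design, $cn$ unlinked observations can replace the shuffled sample in every decision problem if and only if $c\ge 1/(1-\eta)$. With an unknown design law the threshold is $1/(1-\sqrt\eta)$, and the converse replacement is possible if and only if $c\le 1/(1+\sqrt\eta)$. For univariate Gaussian noise of vanishing level $\sigma_n$, the rate $1/(1-\eta)$ remains exact when $\sigma_n\sqrt{\log n}\to\infty$. This is precisely the range in which $n^{1+o(1)}$ unlinked observations suffice.
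\end{abstract}

\section{Introduction}

Regression normally relies on knowing which response belongs to which covariate. This knowledge is lost when records are anonymized, or when the same objects are measured twice without labels \cite{DFG}. One then has \emph{shuffled data}. It never exists when covariates and responses are collected in separate surveys \cite{CS}, and one then has \emph{unlinked data}. In both cases a monotone link $m$ in the model
\begin{equation}\label{model}
Y_i=m(X_i)+\sigma\xi_i
\end{equation}
can still be identified if the error law is known. Indeed, the law of $m(X)$ is obtained from that of $Y$ by deconvolution, and together with the law of $X$ it determines $m$.

The theory of these models has concentrated on rates of estimation. Rigollet and Weed \cite{RW} found the minimax rate for shuffled data with a fixed design, and Slawski and Sen \cite{SS} treated multivariate links. Unlinked data are studied in \cite{BDD,BND,CS}, and Wasserstein deconvolution in \cite{DM}. Durot and Mukherjee \cite{DuMu} compared the three problems when the noise level $\sigma_n$ may vanish. For supersmooth errors and $\sigma_n$ well above $n^{-1/2}$, they obtained rates that agree up to logarithmic factors. Their concluding section asks whether the three experiments are asymptotically equivalent in Le Cam's sense. It also asks about ordinary smooth errors, fixed designs and multivariate signals.

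A comparison of rates concerns one loss and one class of links, whereas Le Cam's deficiency \cite{LeCam} compares two experiments for all decision problems at once. The difficulty is that the likelihood of a shuffled sample is a permanent. The closest earlier results compare its law with the corresponding i.i.d.\ law at one value of the parameter. Bai and Hsing \cite{BH} and Jiao, Wu and Xu \cite{JWX} determined when the two laws can be told apart in the random design. Han and Niles-Weed \cite{HN} and Liang and Han \cite{LH} bounded their $\chi^2$-divergence in the fixed design. Such bounds show that events of vanishing probability under the i.i.d.\ law also have vanishing probability under the shuffled law. They do not convert one kind of sample into the other when the parameter is unknown. For binary inputs and a finite output alphabet, Shvets \cite{Sh} obtained local Gaussian limits for shuffled histograms and showed that their covariance differs from the multinomial one. We know of no earlier determination of the deficiencies in a nonparametric shuffled model.

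\medskip\noindent
{\bf Our contributions: }We determine how many unlinked observations a shuffled sample is worth. Theorem~\ref{main} gives the limits of both deficiencies for every ratio of sample sizes, in any dimension and without any condition on the characteristic function of the error. It yields the exchange rates of Table~\ref{tab}, and hence a two-sided comparison of minimax risks for every subclass of links and every bounded loss. In the fixed design it compares the compound model of Robbins \cite{Rob} with its i.i.d.\ empirical Bayes counterpart. Corollary~\ref{noneq} answers the equivalence question of \cite{DuMu} in the negative for every bounded sequence $\sigma_n$. Theorem~\ref{vanish} gives the exact exchange rate under vanishing Gaussian noise and reveals a phase transition at $\sigma_n\asymp(\log n)^{-1/2}$.

The main tool is Lemma~\ref{cells}. Uniformly in $n$, almost all the dependence in a shuffled sample is carried by the counts of a fixed finite partition, and within the cells the observations are almost i.i.d. One can therefore convert one kind of sample into the other by modifying finitely many counts.

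\medskip\noindent
{\bf Organization of the paper: }Section~\ref{sec:exp} defines the experiments. Sections~\ref{sec:fixed} and~\ref{sec:van} compare them under fixed and vanishing noise, and Section~\ref{sec:conc} concludes. The main results are proved in Appendix~\ref{app:main} and the lemmas in Appendix~\ref{app:lem}.

\section{Shuffled and unlinked regression as statistical experiments}\label{sec:exp}

The covariates lie in $[0,1]^d$. The signal $Z=m(X)$ lies in an infinite compact set $\cZ\subset\R^d$, for instance $[-V,V]$. The errors $\xi_i$ are i.i.d.\ and independent of the covariates. Their density $\varphi$ and the level $\sigma>0$ are known.

\begin{assumption}\label{ass}
The density $\varphi$ is positive and continuous. Moreover $\varphi(y)\le\varphi_0(|y|)$ for a bounded non-increasing function $\varphi_0$ with $\int_{\R^d}\varphi_0(|y|)\,dy<\infty$.
\end{assumption}

This assumption is in force throughout. It covers Gaussian, logistic, Laplace, Student and Cauchy errors. For a probability measure $\mu$ on $\cZ$, put
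\[
k_z(y)=\sigma^{-d}\varphi((y-z)/\sigma),\qquad f_\mu=\int k_z\,d\mu(z).
\]
As in \cite{SS}, a monotone link is the gradient of a convex function. For $d=1$ this means a non-decreasing function. By Brenier's theorem \cite{Vil}, for each design density $g$ and each $\mu$ there is a monotone link, unique almost everywhere, for which $m(X)\sim\mu$. We may therefore use $(g,\mu)$ as the parameter, with $\mu$ ranging over all laws on $\cZ$.

In the \emph{shuffled experiment} $\cS_n$, we draw $n$ independent pairs from \eqref{model} and observe the covariates, together with the responses in uniformly random order. In the \emph{unlinked experiment} $\cU_N$, we observe two independent i.i.d.\ samples of size $N$, one from $g$ and one from $f_\mu$. We consider three designs.
\begin{enumerate}
\item \emph{Known design.} Here $g\equiv1$. The covariates in $\cU_N$ carry no information, so $\cU_N$ is the deconvolution experiment.
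\item \emph{Unknown design.} Here $g$ is any $C_X$-Lipschitz density with $1/C_X\le g\le C_X$, where $C_X>1$ is given.
\item \emph{Fixed design.} The signals $z_1,\dots,z_n\in\cZ$ are deterministic, and the parameter is their empirical law $\mu$. In $\cS_n$ we observe the $z_i+\sigma\xi_i$ in random order, as in \cite{RW}. In $\cU_N$ we observe $N$ i.i.d.\ draws from $f_\mu$.
\end{enumerate}

Let $\|P-Q\|=\sup_A|P(A)-Q(A)|$. For experiments $\cE=(P_\theta)$ and $\cF=(Q_\theta)$, the deficiency and the Le Cam distance are
\[
\delta(\cE,\cF)=\inf_M\sup_\theta\|MP_\theta-Q_\theta\|,\qquad
\Delta(\cE,\cF)=\max\{\delta(\cE,\cF),\delta(\cF,\cE)\},
\]
where $M$ ranges over Markov kernels. Thus $\delta(\cE,\cF)$ is the error with which the data of $\cF$ can be simulated from those of $\cE$.

The answer involves the conditional expectation operator $Kv(z)=\int vk_z$ from $L^2(f_\mu)$ to $L^2(\mu)$. Let $1=s_0>s_1(\mu)\ge s_2(\mu)\ge\cdots$ be its singular values. Let $\gamma(\mu)$ be the following list of numbers, where $j\ge1$ runs over the indices with $s_j>0$:
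\[
\gamma(\mu)=
\begin{cases}
(1-s_j^2)_j&\text{in the known and fixed designs,}\\
(1-s_j,\ 1+s_j)_j&\text{in the unknown design.}
\end{cases}
\]
For a finite list $a$ of non-negative numbers, define
\[
\Psi(a)=\Big\|\bigotimes_i\cN(0,a_i\wedge1)-\bigotimes_i\cN(0,1)\Big\|.
\]
For an infinite list, take the supremum over finite sublists. Note that $\Psi(a)=0$ if and only if all $a_i\ge1$. Finally, let
\[
\eta=\eta(\sigma)=\sup_\mu s_1(\mu)^2\in(0,1).
\]
This is the largest squared maximal correlation between $Z$ and $Z+\sigma\xi$, also known as the strong data processing constant of the channel.

\section{Comparison under a fixed noise level}\label{sec:fixed}

Our main result determines both deficiencies. Operations on lists are applied entrywise.

\begin{theorem}\label{main}
Let $\sigma_n\to\sigma\in(0,\infty)$ and $N=\lfloor cn\rfloor$ with $c>0$. In each of the three designs,
\[
\lim_{n\to\infty}\delta(\cU_N,\cS_n)=\sup_\mu\Psi\big(c\,\gamma(\mu)\big),\qquad
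\lim_{n\to\infty}\delta(\cS_n,\cU_N)=\sup_\mu\Psi\Big(\frac1{c\,\gamma(\mu)}\Big).
\]
The suprema are over all laws on $\cZ$, and $\gamma$ is computed at noise level $\sigma$. The first limit equals $1$ if $c<1$, and the second equals $1$ if $c>1$.
\end{theorem}

The numbers $\gamma_i$ are variance ratios. In an unlinked sample, the average of $v(Y_i)$ has variance $\Var v(Y)/N$. In a shuffled sample with a known design, the part of the fluctuation caused by the covariates can be subtracted, which leaves $E\Var(v(Y)\mid X)/n$. For the $j$th singular function, this multiplies the variance per observation by $1-s_j^2$. The theorem says that these ratios account for the entire difference between the experiments, globally in the parameter.

The smallest entry of $\gamma(\mu)$ is determined by $s_1$, and the positive $s_j$ can be arbitrarily small. This gives the following thresholds.

\begin{corollary}\label{rates}
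Under the conditions of Theorem~\ref{main}, $\delta(\cU_N,\cS_n)\to0$ if and only if $c\ge c_+$, and $\delta(\cS_n,\cU_N)\to0$ if and only if $c\le c_-$, with $c_\pm$ as in Table~\ref{tab}.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
\hline
design&$c_-$&$c_+$&$(c_-,c_+)$ for Gaussian noise, $\cZ=[-\sigma,\sigma]$\\
\hline
known or fixed&$1$&$1/(1-\eta)$&$(1,\ 2.22)$\\
unknown&$1/(1+\sqrt\eta)$&$1/(1-\sqrt\eta)$&$(0.57,\ 3.87)$\\
\hline
\end{tabular}
\caption{A shuffled sample of size $n$ can replace $c_-n$ unlinked observations and can be replaced by $c_+n$ of them. Neither constant can be improved.}\label{tab}
\end{table}

A few remarks are in order. First, take any sequence of subsets of the parameter space and any losses with values in $[0,1]$, and write $\mathcal R$ for the minimax risk. Then
\[
\mathcal R(\cU_{\lfloor c_+n\rfloor})-o(1)\le\mathcal R(\cS_n)\le\mathcal R(\cU_{\lfloor c_-n\rfloor})+o(1),
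\]
where the remainders do not depend on the subsets or the losses. Upper and lower bounds in probability for estimation, testing and confidence sets therefore pass between the models, with only a constant factor in the sample size.

Second, $c_-<1<c_+$ when the design law is unknown. At equal sample sizes neither experiment then dominates the other, so some decision problems are easier with unlinked data.

Third, $\eta$ can be computed from two-point laws, as was shown for discrete channels in \cite{OP}.

\begin{proposition}\label{eta}
We have
\begin{equation}\label{binary}
1-\eta=\inf_{z,z'\in\cZ,\ 0<p<1}\int\frac{k_zk_{z'}}{pk_z+(1-p)k_{z'}}.
\end{equation}
For standard Gaussian errors, with $\rho=\operatorname{diam}(\cZ)/(2\sigma)$ and $\zeta\sim\cN(0,1)$,
\begin{equation}\label{gauss}
1-\eta=e^{-\rho^2/2}\,E\frac1{\cosh(\rho\zeta)}\in\big[e^{-\rho^2},e^{-\rho^2/2}\big].
\end{equation}
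\end{proposition}

Finally, a finite exchange rate does not exist on the class $\int|z|^{a+2}d\mu\le M$ of \cite{DuMu}, where $d=1$ and $E|\xi|^{a+2}<\infty$. To see this, take $\mu=(1-p)\delta_0+p\delta_z$ with $pz^{a+2}=M/2$. Then $1-s_1^2$ is the corresponding integral in \eqref{binary}. It is at most $P(|\sigma\xi|\ge z/2)/(p(1-p))$, which tends to $0$ as $z\to\infty$. The lower bound in Theorem~\ref{main} uses only small perturbations of the weights of $\mu$. Hence on this class $\delta(\cU_{\lfloor cn\rfloor},\cS_n)\to1$ for every $c$.

\section{Comparison under vanishing noise}\label{sec:van}

Write $\eta_n=\eta(\sigma_n)$. We start with a lower bound that holds however fast the noise vanishes.

\begin{theorem}\label{neg}
Let $\sigma_n\to0$. Then $\eta_n\to1$. In each design, $\delta(\cU_N,\cS_n)\to1$ whenever $N=o(\min\{n/(1-\eta_n),\,n^2\})$.
\end{theorem}

Together with Theorem~\ref{main}, this settles the question of equivalence.

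\begin{corollary}\label{noneq}
In each design, $\Delta(\cS_n,\cU_n)$ tends to $1$ if $\sigma_n\to0$, to $\sup_\mu\Psi(\gamma(\mu))>0$ if $\sigma_n\to\sigma\in(0,\infty)$, and to $0$ if $\sigma_n\to\infty$. In particular, the experiments are asymptotically equivalent if and only if $\sigma_n\to\infty$.
\end{corollary}

The class of \cite{DuMu} contains a bounded class, so equivalence fails there too. We next show that the order $n/(1-\eta_n)$ in Theorem~\ref{neg} is exact, including its constant.

\begin{theorem}\label{vanish}
Let $d=1$, $\cZ=[-V,V]$ and $\xi\sim\cN(0,1)$, and let the design be known or fixed. Suppose that $\sigma_n\to0$ and $\sigma_n\sqrt{\log n}\to\infty$. If $N(1-\eta_n)/n\to c\in(0,\infty)$, then
\[
\delta(\cU_N,\cS_n)\longrightarrow\Psi(c)=\|\cN(0,c\wedge1)-\cN(0,1)\|.
\]
\end{theorem}

By \eqref{gauss}, in this range a shuffled sample of size $n$ is worth
\[
\frac n{1-\eta_n}\sim n\sqrt{\frac2\pi}\,\frac V{\sigma_n}\exp\Big(\frac{V^2}{2\sigma_n^2}\Big)=n^{1+o(1)}
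\]
unlinked observations. If instead $\sigma_n\sqrt{\log n}$ is bounded along a subsequence, then \eqref{gauss} and Theorem~\ref{neg} give an $\epsilon>0$ for which $\delta(\cU_{\lfloor n^{1+\epsilon}\rfloor},\cS_n)\to1$ along it. So $n^{1+o(1)}$ unlinked observations suffice if and only if $\sigma_n\sqrt{\log n}\to\infty$. This threshold is far above the level $n^{-1/2}$ at which the $L_1$ rates of \cite{DuMu} separate.

\section{Conclusion and future work}\label{sec:conc}

Shuffled and unlinked samples are not equivalent, but for bounded links each can be converted into the other, at a cost in sample size that we have determined exactly. Several questions remain.
\begin{enumerate}
\item Theorem~\ref{vanish} is limited to univariate Gaussian errors and to known or fixed designs. When $\sigma_n=O((\log n)^{-1/2})$, we have only the lower bound of Theorem~\ref{neg}.
\item Assumption~\ref{ass} excludes errors with bounded support. A single observation can then reveal an extreme signal, and the limits need not be Gaussian.
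\item Under vanishing noise, the lower bound uses links with a jump. For smooth strictly increasing links we expect a much smaller exchange rate, of order $\sigma_n^{-2}$.
\end{enumerate}

\appendix
\section{Proof of the main results}\label{app:main}

\subsection{Notation and basic facts}

In the proof of Theorem~\ref{main}, $\sigma$ ranges over a compact interval and is treated as a known coordinate of $\theta=(\sigma,g,\mu)$. We give $g$ the uniform topology and $\mu$ the weak topology, so the parameter space is compact. In the fixed design we set $g=1$. Let $\overline k$ and $\underline k$ be the supremum and infimum of $k_z$ over $(\sigma,z)$. By Assumption~\ref{ass}, $\overline k$ is integrable and $\underline k>0$.

Write $f=f_\mu$. The function $r(x,y)=k_{m(x)}(y)/f(y)$ is the density of $(X,Y)$ with respect to $g\otimes f$. It is also the kernel of $K$, viewed as a map into $L^2(g)$. Put $\Pi=\prod_{j\ge1}(1-s_j^2)^{-1}$.

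Let $\cB$ consist of finite partitions of the covariate and response spaces into \emph{cells}. We also allow the covariate space to be left undiscretized, and we always do so in the fixed design. Let $r'$ be the conditional expectation of $r$ given the cells, under $g\otimes f$. Its operator is a compression of $K$, so its singular values satisfy $s_j'\le s_j$. Put
\[
e=\|r-r'\|_2^2=\sum_{j\ge1}(s_j^2-s_j'^2).
\]
Leaving the covariates undiscretized can only decrease $e$. The partition $\cB_\ell$ uses the dyadic cubes of side $2^{-\ell}$ in $[0,1]^d$ and in $[-\ell,\ell)^d$, with the complement of $[-\ell,\ell)^d$ as one more response cell.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] We have $\sum_{j\ge1}s_j^2\le\int\overline k-1$ and $s_1^2\le1-\int\underline k$.
\item[(ii)] The densities $g$ and $f$ are $L^1$-continuous in $\theta$. For bounded measurable $u$ and $v$, $E_\theta u(X)v(Y)$ is continuous in $\theta$.
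\item[(iii)] For $\cB=\cB_\ell$, we have $\sup_\theta e\to0$ as $\ell\to\infty$. Each $s_j$ is continuous in $\theta$.
\item[(iv)] The map $\mu\mapsto f_\mu$ is injective. In $\cS_n$ and in $\cU_n$ there is a uniformly consistent estimator of $\theta$.
\end{enumerate}
\end{lemma}

By Anderson's inequality, for a finite list $a$,
\begin{equation}\label{anderson}
\Psi(a)=\sup_C\{\cN(0,\diag a)(C)-\cN(0,I)(C)\},
\end{equation}
where $C$ ranges over open, symmetric, convex sets. Indeed, the set on which the density of $\cN(0,\diag(a\wedge1))$ exceeds that of $\cN(0,I)$ is a cylinder over an ellipsoid. In particular $\Psi$ is non-increasing in each entry. For positive definite matrices $A$ and $B$, let $A\vee B=A^{1/2}\max(I,A^{-1/2}BA^{-1/2})A^{1/2}$, where the maximum acts on the eigenvalues. Simultaneous diagonalization gives $A\preceq A\vee B\preceq A+B$ and
\begin{equation}\label{join}
\|\cN(0,A\vee B)-\cN(0,B)\|=\Psi(\text{eigenvalues of }A^{-1}B).
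\end{equation}

\subsection{Four lemmas}

Let $P$ be the law of the data. Define $P^\cB$ by keeping the cell of each observation and redrawing the observations independently from $g$ or $f$ conditioned on their cells. Undiscretized covariates are kept as they are. For unlinked data, $P^\cB=P$.

\begin{lemma}\label{cells}
Let $P$ and $Q$ be the laws of $\cS_n$ and $\cU_n$ at the same parameter. Then $\chi^2(P,Q)\le\Pi-1$. If $e\le(1-s_1^2)/2$, then for every $n$,
\[
\|P-P^\cB\|^2\le\frac{e\,\Pi}{1-s_1^2}.
\]
\end{lemma}

With Lemma~\ref{basic}, this gives
\begin{equation}\label{unif}
\epsilon_\ell:=\sup_{n,\theta}\|P-P^{\cB_\ell}\|\longrightarrow0\qquad(\ell\to\infty).
\end{equation}

Let $T$ be the vector of cell counts, with one cell omitted for each observed sample. Let $W$ be independent and uniform on the centered unit cube, so that $T$ is recovered by rounding $T+W$. This device is standard \cite{Car}. Let $\Sigma^S(\theta)$ and $\Sigma^U(\theta)$ be the covariance matrices of $T$ divided by the sample size, in the shuffled and unlinked experiments.

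\begin{lemma}\label{counts}
Fix $\cB=\cB_\ell$. The matrices $\Sigma^S$ and $\Sigma^U$ are positive definite and continuous in $\theta$. If $\theta_n\to\theta$ and the sample size $n'$ tends to infinity, then $(T+W-ET)/\sqrt{n'}$ converges in total variation to $\cN(0,\Sigma^S(\theta))$ or $\cN(0,\Sigma^U(\theta))$, respectively.
\end{lemma}

The next lemma supplies a few missing observations. Its proof uses the shuffling method for sample amplification of Axelrod et al.\ \cite{Ax}.

\begin{lemma}\label{amp}
Let $\cF$ be an $L^1$-compact set of probability densities on a common set, all bounded below by one positive function. Let $\cF^t$ be the experiment with $t$ i.i.d.\ observations. For every $R$, $\max_{j\le R\sqrt t}\delta(\cF^t,\cF^{t+j})\to0$ as $t\to\infty$.
\end{lemma}

The last lemma is a form of the classical comparison of Gaussian shifts \cite{Tor}.

\begin{lemma}\label{low}
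Let $\cE_n=(P_{n,\theta})$ and $\cF_n=(Q_{n,\theta})$. For each $t\in\R^J$, let $\theta_{n,t}$ be a parameter, defined for large $n$. Let $a_i>0$ and $b_i\ge0$. Suppose that:
\begin{enumerate}
\item[(a)] for each $\epsilon>0$ there are kernels $M_n$ with $\limsup_n\|M_n\cN(t,\diag a)-P_{n,\theta_{n,t}}\|\le\epsilon(1+|t|)$ for all $t$;
\item[(b)] there are statistics $\hat t_n$ that converge weakly to $\cN(t,\diag b)$ under $Q_{n,\theta_{n,t}}$, for all $t$.
\end{enumerate}
Then $\liminf_n\delta(\cE_n,\cF_n)\ge\Psi(b/a)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{main}}

We call the experiment that is observed the \emph{source}, and the one to be simulated the \emph{target}.

\subsubsection{Lower bounds}

Take $g=1$, and let $\mu$ have $J+1$ atoms. The corresponding $k_z$ are linearly independent by Lemma~\ref{basic}(iv), so $s_1,\dots,s_J>0$. Let $(u_j,v_j)$ be the singular pairs, so that $Kv_j=s_ju_j$ and $K^*u_j=s_jv_j$. They are bounded functions. We also write $u_j$ for $u_j\circ m$.

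Let $\mathbb H=L_0^2(g)\oplus L_0^2(f)$, where the subscript means mean zero. In the fixed design, omit the first summand. For $h\in\mathbb H$, let $\bar h$ be the sum of the sample averages of its components. At $(\sigma,g,\mu)$, the limit of $n\Var\bar h$ is $\langle h,\Gamma h\rangle$, where
\[
\Gamma=\begin{pmatrix}I&K\\K^*&I\end{pmatrix}\ \text{in $\cS_n$ (random designs)},\qquad
\Gamma=I-K^*K\ \text{in $\cS_n$ (fixed design)},\qquad
\Gamma=I/c\ \text{in $\cU_N$}.
\]
Let the orthonormal family $(w_i)$ consist of the $(\pm u_j,v_j)/\sqrt2$ in the unknown design, the $(0,v_j)$ in the known design, and the $v_j$ in the fixed design. In every case the functions $h_i=\Gamma^{-1}w_i$ are bounded and
\begin{equation}\label{info}
\langle h_i,w_l\rangle=\mathbf 1_{i=l}/\lambda_i,\qquad
\lambda_i=\gamma_i\ \text{in $\cS_n$},\qquad\lambda_i=1/c\ \text{in $\cU_N$}.
\end{equation}
For example, in $\cS_n$ with a known design, $h_j=(-s_ju_j,v_j)/(1-s_j^2)$.

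\emph{Local parameters.} For a real vector $t$, write $w_t=\sum_it_iw_i=(w^X,\sum_j\beta_jv_j)$. Put
\[
d\mu_{n,t}=\Big(1+n^{-1/2}\sum_j\beta_ju_j/s_j\Big)d\mu,\qquad g_{n,t}=1+n^{-1/2}w_n^X.
\]
Here the $w_n^X$ are uniformly bounded, have mean zero and Lipschitz constants $o(\sqrt n)$, and converge to $w^X$ in $L^2$. We take $w_n^X=0$ when $w^X$ is zero or absent. In the fixed design, round the weights of $\mu_{n,t}$ to multiples of $1/n$. For large $n$, $\theta_{n,t}=(\sigma_n,g_{n,t},\mu_{n,t})$ is a valid parameter. The densities of $X$ and $Y$ under $\theta_{n,t}$, divided by those under $\theta_{n,0}$, are of the form $1+n^{-1/2}w_{n,t}$, where $w_{n,t}\to w_t$ boundedly and in $L^2$.

\emph{Condition (b).} By Lindeberg's theorem, Lemma~\ref{basic}(ii) and \eqref{info}, the statistics $\lambda_i\sqrt n(\bar h_i-E_{\theta_{n,0}}\bar h_i)$ converge jointly to $\cN(t,\diag\lambda)$ under $\theta_{n,t}$. This holds in both experiments.

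\emph{Condition (a).} Let $G$ be a Gaussian process on $\mathbb H$ with mean $\langle h,w_t\rangle$ and covariance $\langle h,\Gamma h'\rangle$. By \eqref{info}, $(\lambda_iG(h_i))_i\sim\cN(t,\diag\lambda)$. Moreover, the process
\[
h\longmapsto G(h)-\sum_i\langle h,w_i\rangle\lambda_iG(h_i)
\]
is centered and independent of this vector. So from one draw of $\cN(t,\diag\lambda)$ we can generate $G$ at the centered indicators of the cells of $\cB_\ell$, without knowing $t$. By Lemma~\ref{counts}, an affine map followed by rounding then gives the counts $T$ under $\theta_{n,t}$, with error $o(1)$.

Now fill the cells with independent draws from their conditional laws under $\theta_{n,0}$. Using these laws in place of those under $\theta_{n,t}$ costs a Kullback divergence of at most
\[
(1\vee c)\|w_t-E[w_t\mid\cB_\ell]\|^2+o(1).
\]
This follows by bounding the divergence in each cell by the $\chi^2$-divergence. Pinsker's inequality, \eqref{unif} and martingale convergence give (a), with $a=\lambda$, for large $\ell$. This also holds in both experiments.

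Lemma~\ref{low} now gives the lower bounds $\Psi(c\gamma(\mu))$ and $\Psi(1/(c\gamma(\mu)))$. By Lemma~\ref{basic}(iii) both are lower semicontinuous in $\mu$, so the bounds extend to all $\mu$. Finally, $J$ can be arbitrarily large while $\sum s_j^2$ stays bounded. Hence arbitrarily many $\gamma_i$ can be made close to $1$. The first supremum therefore equals $1$ if $c<1$, and the second equals $1$ if $c>1$.

\subsubsection{Upper bounds}

It remains to treat the case where the source size $n_1$ is at least the target size $n_2$. Let $\kappa=\lim n_2/n_1$. We begin with the unknown and fixed designs. Fix $\cB=\cB_\ell$ and $\epsilon>0$. Let $\Sigma_1$ and $\Sigma_2$ be the matrices of Lemma~\ref{counts} for the source and the target, and put
\[
\Lambda(\theta)=(\kappa\Sigma_1)\vee\Sigma_2-\kappa\Sigma_1\succeq0.
\]

\emph{The kernel.} Compute the counts $T$ and the estimator $\hat\theta$ of Lemma~\ref{basic}(iv). Draw $\zeta\sim\cN(0,\Lambda(\hat\theta)+\epsilon I)$, and obtain $T'$ by rounding
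\begin{equation}\label{newcounts}
\frac{n_2}{n_1}T+\sqrt{n_2}\,\zeta.
\end{equation}
Give the omitted cells the counts that make each sample size equal to $n_2$. In each cell $b$, turn the $T_b$ observations into $T_b'$ observations. If $T_b'\le T_b$, discard some at random. Otherwise apply a nearly optimal kernel from Lemma~\ref{amp} to the family of conditional densities on $b$. This family satisfies the hypotheses of that lemma, by Lemma~\ref{basic}(ii) and the bounds $f\ge\underline k$ and $g\ge1/C_X$. Output each sample in random order. If some $T'_b<0$, the output is arbitrary.

\emph{Its error.} By compactness, it suffices to consider parameters $\theta_n\to\theta$. The matrix $\Lambda$ is continuous and $\epsilon>0$, so replacing $\hat\theta$ by $\theta_n$ changes the law of the output by $o(1)$. After this replacement, $T'$ depends on the data only through $T$.

Next replace the source and target laws by their versions $P^\cB$, at a cost of at most $\epsilon_\ell$. Given $(T,T')$, the observations in each cell are now i.i.d.\ from the conditional law on that cell. We have $T_b\asymp n$ with probability tending to one, and $T_b'=(n_2/n_1)T_b+O_P(\sqrt n)$. By Lemma~\ref{amp}, up to an error $o(1)$, the output consists of the counts $T'$ filled with i.i.d.\ observations. The target has the same structure, so it remains to compare the counts.

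The vector \eqref{newcounts} has the same mean as the target counts. Centered and divided by $\sqrt{n_2}$, it converges to $\cN(0,(\kappa\Sigma_1)\vee\Sigma_2+\epsilon I)$. The convergence is in total variation, because the vector contains an independent nonsingular Gaussian summand. Apply Lemma~\ref{counts} to the target, let $\epsilon\to0$, and use \eqref{join}. The upper limit of the deficiency is then at most
\begin{equation}\label{ub}
\epsilon_\ell+\sup_\theta\Psi\big(\text{eigenvalues of }(\kappa\Sigma_1)^{-1}\Sigma_2\big),
\end{equation}
where the supremum is over parameters with noise level $\sigma$.

The eigenvalues of $(\Sigma^U)^{-1}\Sigma^S$ are $1\pm s_j'$ in the unknown design and $1-s_j'^2$ in the fixed design, possibly with additional ones. This follows by compressing $\Gamma$ to functions that are constant on cells. Call these eigenvalues $\gamma'$. If the source is $\cU_N$, the list in \eqref{ub} is $c\gamma'$ with $c\ge1$, and only entries with $\gamma_i'<1$ matter. If the source is $\cS_n$, the list is $1/(c\gamma')$ with $c\le1$, and only entries with $\gamma_i'>1$ matter. Since $s_j'\le s_j$ and $\Psi$ is non-increasing, we may replace $\gamma'$ by $\gamma$ in both cases. Letting $\ell\to\infty$ gives the upper bounds.

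\emph{Known design.} If $N\le n$, then $\delta(\cS_n,\cU_N)=0$, because the responses are i.i.d.\ and the covariates can be simulated. Suppose that the source is $\cU_N$ with $N\ge n$. Let $T$ and $\Sigma_1$ refer to the responses alone. In the Gaussian law $\cN(0,\Sigma^S)$, let $B(\theta)$ be the regression matrix of the response block on the covariate block, and let $\Sigma_2$ be the conditional covariance. The eigenvalues of $\Sigma_1^{-1}\Sigma_2$ are $1-s_j'^2$, possibly with additional ones.

Draw fresh uniform covariates $X_1,\dots,X_n$, with counts $T^X$, and add $B(\hat\theta)(T^X-ET^X)$ to \eqref{newcounts}. Replacing $B(\hat\theta)$ by $B(\theta_n)$ is a shift of order $o_P(\sqrt n)$, and so costs $o(1)$ in total variation. The joint Gaussian limits for the output and the target now have the same covariate marginal and the same regression matrix. Their conditional covariances are $(\kappa\Sigma_1)\vee\Sigma_2+\epsilon I$ and $\Sigma_2$. Thus \eqref{ub} holds again, and we conclude as before. \hfill$\Box$

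\subsection{Proof of Proposition~\ref{eta}}

For $\mu=p\delta_z+(1-p)\delta_{z'}$, we have $1-s_1^2=E\Var(\mathbf 1_{Z=z}\mid Y)/(p(1-p))$. This equals the integral in \eqref{binary}. For a finitely supported $\mu$, the first singular function $v$ satisfies
\[
\int Kv\,d\mu=0,\qquad\int(Kv)^2d\mu=s_1^2\int K(v^2)\,d\mu.
\]
Write $\mu$ as a mixture of laws with at most two atoms, under each of which $Kv$ has mean zero. For one of these laws, the ratio of $\int(Kv)^2$ to $\int K(v^2)$ is at least $s_1(\mu)^2$. Continuity of $s_1$ now gives \eqref{binary}.

For Gaussian errors, the integral is convex in $p$ and symmetric about $1/2$. At $p=1/2$ it equals $e^{-t^2/2}E[1/\cosh(t\zeta)]$ with $t=|z-z'|/(2\sigma)$, which decreases in $t$. The bounds in \eqref{gauss} follow from $\cosh\ge1$ and Jensen's inequality. \hfill$\Box$

\subsection{Proofs of Theorem~\ref{neg} and Corollary~\ref{noneq}}\label{twopoint}

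Choose $z,z'\in\cZ$ to minimize $\alpha=\int\min(k_z,k_{z'})$. By \eqref{binary}, $\alpha\le1-\eta_n\le2\alpha$, and $\alpha\to0$ as $\sigma_n\to0$. Increasing $N$ can only decrease the deficiency, so we may assume $N\ge n$. Take $g=1$ and
\[
\mu=p\delta_z+(1-p)\delta_{z'},\qquad p=\frac12+\frac t{2\sqrt N}.
\]
In the fixed design, round $p$ to a multiple of $1/n$. This changes $t$ by $o(1)$, since $N=o(n^2)$. The data of $\cU_N$ can be generated from a binomial variable with parameters $(N,p)$. By the local limit theorem, condition (a) of Lemma~\ref{low} holds with $a=1$.

In $\cS_n$, let $n_+$ be the number of signals equal to $z$. Count the responses in the set $\{k_z>k_{z'}\}$. An affine correction of this count gives an estimator $\hat n_+$ that is conditionally unbiased for $n_+$, with conditional variance at most $n\alpha/(1-\alpha)^2$. In the fixed design put $\hat p=\hat n_+/n$.

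In the random designs, the link equals $z$ on a half-space with normal $z-z'$. Put
\[
U_i=\operatorname{Leb}\{x\in[0,1]^d:\langle x-X_i,z-z'\rangle>0\}.
\]
These variables are observed and i.i.d.\ uniform, and $m(X_i)=z$ exactly when $U_i<p$. Let $\hat p$ be their order statistic of rank $\lceil\hat n_+\rceil$, with the rank truncated to $[1,n]$. Given $n_+$, the $U_i$ are uniform on each side of $p$ and independent of $\hat n_+$. The mean and variance of uniform order statistics therefore give, with $j=\hat n_+-n_+$,
\begin{equation}\label{order}
n(\hat p-p)=(1+o_P(1))\,j+O_P(1+|j|^{1/2}).
\end{equation}
In every design, $\sqrt N(\hat p-p)=O_P(\sqrt{N\alpha/n}+\sqrt N/n)=o_P(1)$. Thus $\hat t_n=2\sqrt N(\hat p-\frac12)$ satisfies (b) with $b=0$. Since $\Psi(0)=1$, Theorem~\ref{neg} follows.

The first limit in Corollary~\ref{noneq} is the case $N=n$ of Theorem~\ref{neg}. The second follows from Theorem~\ref{main} and the inequality $1-s_j\le1/(1+s_j)$. If $\sigma_n\to\infty$, then $\int\sup_zk_z\to1$ by dominated convergence. Lemma~\ref{basic}(i) gives $\Pi\to1$ uniformly, and Lemma~\ref{cells} gives $\Delta\to0$. The last assertion follows by passing to subsequences. \hfill$\Box$

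\subsection{Proof of Theorem~\ref{vanish}}

Rescale so that $\sigma=1$ and $\cZ=[-\rho,\rho]$. Then $\rho\to\infty$, and $e^{C\rho^2}=n^{o(1)}$ for every $C$. By \eqref{gauss}, $N/n\to\infty$ and $N=n^{1+o(1)}$. Write $\eta=\eta_n$, and let $\phi_v$ be the density of $\cN(0,v)$. A star denotes the Fourier transform. All estimates below are uniform in $\mu$.

\subsubsection{Lower bound}

Use the construction of Appendix~\ref{twopoint} with $z=\rho$ and $z'=-\rho$, but with
\[
\hat n_+=\frac n2+\frac1{2\eta}\sum_i\tanh(\rho Y_i).
\]
When $p=1/2$, $\tanh(\rho Y)$ is the posterior mean of the sign of $Z$. Hence $E\tanh(\rho Y)=E\tanh^2(\rho Y)=\eta$ for $Y\sim\cN(\rho,1)$. Given the signals, $\hat n_+$ therefore has mean $n_+$ and variance $n(1-\eta)/(4\eta)$. This variance diverges and the summands are bounded, so $\hat n_+-n_+$ is asymptotically normal. By \eqref{order}, $2\sqrt N(\hat p-p)$ converges to $\cN(0,c)$. Lemma~\ref{low} gives the lower bound $\Psi(c)$.

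\subsubsection{Upper bound}

\emph{Step 1: the spectrum.} We use a partition argument in the spirit of \cite{LH}. Split $[-\rho,\rho]$ into $j$ equal intervals, and let $I$ be the interval containing $Z$. If $u$ has $\mu$-mean zero on each interval, then \eqref{gauss}, applied conditionally on $I$, gives
\[
\|E[u(Z)\mid Y]\|^2\le\|E[u(Z)\mid Y,I]\|^2\le(1-e^{-\rho^2/j^2})\|u\|^2.
\]
These functions form a subspace of codimension at most $j$. The min-max principle gives
\begin{equation}\label{spec}
1-s_j^2\ge e^{-\rho^2/j^2},\qquad\Pi\le e^{\pi^2\rho^2/6}=n^{o(1)}.
\end{equation}

\emph{Step 2: the cells.} Let $\epsilon=1/100$ and $R=\sqrt{2\epsilon\log n}$. Cut $[-R,R]$ into $q=\lceil n^\epsilon\rceil$ intervals of length $w=2R/q$. The complement is the omitted cell, and the covariates are left undiscretized.

The omitted cell contributes at most $\int_{|y|>R}\overline k=n^{-\epsilon+o(1)}$ to $e$. Since $|\partial_y\log r|\le2\rho$, the other cells contribute at most $(e^{2\rho w}-1)^2\int\overline k=n^{-2\epsilon+o(1)}$. By \eqref{spec} and Lemma~\ref{cells}, $\|P-P^\cB\|\to0$.

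Let $p(z)\in\R^q$ be the vector of probabilities of the $q$ intervals under $k_z$. Put $\bar p=\int p\,d\mu$ and, for the rest of this proof,
\[
\Sigma^U(\mu)=\diag\bar p-\bar p\bar p^\top,\qquad\Sigma^S(\mu)=\diag\bar p-\int pp^\top d\mu.
\]
Each $\bar p_b$ is at least $n^{-2\epsilon-o(1)}$, and the omitted cell has probability $\bar p_0\ge n^{-\epsilon-o(1)}$. By the Cauchy--Schwarz inequality, $\Sigma^U\succeq\bar p_0\diag\bar p$. Hence
\begin{equation}\label{mineig}
\Sigma^S\succeq(1-\eta)\Sigma^U\succeq n^{-3\epsilon-o(1)}I.
\end{equation}

We use the following theorem of Valiant and Valiant \cite{VV}. Consider a sum of $n'\ge2$ independent vectors with values in $\{0,e_1,\dots,e_q\}$, whose covariance matrix has least eigenvalue $\lambda$. Its law is within $Cq^{4/3}\lambda^{-1/6}(\log n')^{2/3}$, in total variation, of the rounded Gaussian law with the same mean and covariance before rounding. Adding $W$ to the rounded Gaussian recovers the Gaussian law up to an error $q\lambda^{-1/2}$, by the $L^1$ Poincar\'e inequality on unit cubes. By \eqref{mineig}, both errors tend to zero for the source counts, and for the target counts given the signals.

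\emph{Step 3: a preliminary estimator.} Set aside $n$ responses, and let $N'=N-n$. Put $\tau=\sqrt{(\log n)/2}$. Multiply their empirical characteristic function by $e^{t^2/2}$. The result estimates $\mu^*$ in $L^1[-\tau,\tau]$ with mean error at most $2\tau e^{\tau^2/2}n^{-1/2}=n^{-1/4+o(1)}$. Let $\hat\mu$ be a law on $\cZ$ whose transform minimizes the distance to this estimate, up to $1/n$. With probability tending to one, $\int_{-\tau}^\tau|\hat\mu^*-\mu^*|\le n^{-1/5}$. We condition on such a value of $\hat\mu$. For any probability density $\psi$ with integrable transform,
\begin{equation}\label{pilot}
\|(\hat\mu-\mu)*\psi\|_\infty\le n^{-1/5}+\int_{|t|>\tau}|\psi^*|.
\end{equation}
Now
\[
\int k_z(y)k_z(y')\,d\mu(z)=\phi_2(y-y')\,(\mu*\phi_{1/2})\Big(\frac{y+y'}2\Big).
\]
Apply \eqref{pilot} with $\phi_1$ and $\phi_{1/2}$. It shows that the entries of $\Sigma^U$ and $\Sigma^S$ change by at most $n^{-1/8+o(1)}$ when $\mu$ is replaced by $\hat\mu$. We recall the standard bound
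\begin{equation}\label{gtv}
\|\cN(x,A)-\cN(x',A')\|\le|A^{-1/2}(x-x')|+C\|A-A'\|_F/\lambda_{\min}(A).
\end{equation}
By \eqref{mineig}, these changes of covariance cost at most $n^{4\epsilon-1/8+o(1)}\to0$.

\emph{Step 4: the effect of the covariates.} In the fixed design put $D=\hat D=0$. In the known design, draw fresh uniform $X_1,\dots,X_n$. Let $m$ and $\hat m$ be the quantile functions of $\mu$ and $\hat\mu$, and put
\[
D=\sum_ip(m(X_i))-n\int p\,d\mu,\qquad\hat D=\sum_ip(\hat m(X_i))-n\int p\,d\hat\mu.
\]
We claim that
\begin{equation}\label{shift}
E\,|(n\Sigma^S(\mu))^{-1/2}(D-\hat D)|^2\to0.
\end{equation}
For $h\in\R^q$, let $\Var_x(h)$ be the variance under $k_x$ of the function that equals $h_b$ on cell $b$ and $0$ on the omitted cell. By the Cauchy--Schwarz inequality,
\[
\langle h,p'(z)\rangle^2\le\Var_x(h)\int\frac{(\partial_zk_z)^2}{k_x}
=\Var_x(h)\,(1+(z-x)^2)e^{(z-x)^2}\le\Var_x(h)\,e^{2(z-x)^2}.
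\]
Multiply by $e^{-2(z-x)^2}$ and integrate in $x$ against $\mu$. This gives
\[
|\Sigma^S(\mu)^{-1/2}p'(z)|^2\le1/F_\mu(z),\qquad\text{where }F_\mu(z)=\int e^{-2(z-x)^2}d\mu(x).
\]
Let $H$ be a primitive of $F_\mu^{-1/2}\mathbf 1_{[-\rho,\rho]}$. Then $H$ is non-decreasing, so the left side of \eqref{shift} is at most
\[
\int_0^1|H\circ m-H\circ\hat m|^2=W_2^2(H_\#\mu,H_\#\hat\mu),
\]
where $W_2$ is the Wasserstein distance and $H_\#$ denotes the image under $H$.

On $[-\rho,\rho]$ we have $F_\mu\ge e^{-8\rho^2}=n^{-o(1)}$. Thus $H$ has oscillation $n^{o(1)}$, and \eqref{pilot} with $\phi_{1/4}$ gives $F_{\hat\mu}\le2F_\mu$ on this interval. If $z$ lies in a unit interval $I$, then $F_\nu(z+u)\ge\nu(I)e^{-2(|u|+1)^2}$ for any law $\nu$. Summing over unit intervals gives
\[
\int H'(z+u)^2\,d\nu(z)\le C\rho\,e^{4u^2}\qquad\text{for }\nu\in\{\mu,\hat\mu\}.
\]
Let $\omega=(\log n)^{1/3}$. Let $\psi$ be the density proportional to $e^{-4u^2}(\sin(\omega u)/(\omega u))^4$; its normalizing factor is of order $\omega$. Coupling $z$ with $z+u$, where $u\sim\psi$, gives
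\[
W_2^2(H_\#\nu,H_\#(\nu*\psi))\le C\rho\int u^2e^{4u^2}\psi(u)\,du\le C\rho/\omega^2\to0.
\]
Also $|\psi^*(t)|\le C\omega\exp(-(|t|-4\omega)_+^2/16)$, and $\omega=o(\tau)$. By \eqref{pilot} and the Gaussian tails of $\psi$, the laws $\mu*\psi$ and $\hat\mu*\psi$ are within $n^{-1/32+o(1)}$ in total variation. As $H$ has oscillation $n^{o(1)}$, their images under $H$ are at $W_2$-distance $o(1)$. The triangle inequality proves \eqref{shift}.

\emph{Step 5: the kernel.} Let $T$ be the counts of the remaining $N'$ responses. Put $\kappa=n/N'$ and
\[
\hat\Lambda=(\kappa\Sigma^U(\hat\mu))\vee\Sigma^S(\hat\mu)-\kappa\Sigma^U(\hat\mu).
\]
Draw $\zeta\sim\cN(0,\hat\Lambda)$, and obtain $T'$ by rounding $\kappa(T+W)+\hat D+\sqrt n\,\zeta$. We have $|T'-n\bar p|=O_P(\sqrt n)$ and $|T-N'\bar p|=O_P(\sqrt{N'})$, while every cell has probability at least $n^{-2\epsilon-o(1)}$. Since $\kappa\to0$, with probability tending to one $0\le T_b'\le T_b$ in every cell, including the omitted one. Keep $T_b'$ responses from each cell and output them in random order, together with the $X_i$ in the known design.

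By Step 2, it suffices to compare the counts given the covariates. By Steps 2 and 3, the law of $T'$ is within $o(1)$ of the rounding of
\[
\cN\big(n\bar p+\hat D,\ n\,[(\kappa\Sigma^U(\hat\mu))\vee\Sigma^S(\hat\mu)]\big).
\]
The target counts are within $o(1)$ of the rounding of $\cN(n\bar p+D,\,n\Sigma^S(\mu_n))$, where $\mu_n$ is the empirical law of the signals. We have $\|\Sigma^S(\mu_n)-\Sigma^S(\mu)\|_F=O_P(n^{-1/2})$. By \eqref{mineig}, \eqref{gtv}, \eqref{shift} and Step 3, this last Gaussian law is within $o_P(1)$ of $\cN(n\bar p+\hat D,\,n\Sigma^S(\hat\mu))$.

By \eqref{join}, the remaining distance is at most $\Psi((\kappa^{-1}(1-s_j(\hat\mu)^2))_j)$. For $j\ge2$, \eqref{gauss} and \eqref{spec} show that the $j$th entry is at least $(c-o(1))e^{\rho^2/4}$, which exceeds $1$ for large $n$. The first entry is at least $\kappa^{-1}(1-\eta)\to c$. The deficiency is therefore at most $\Psi(c)+o(1)$. \hfill$\Box$

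\section{Proof of the lemmas}\label{app:lem}

\subsection{Proof of Lemma~\ref{basic}}

(i) We have
\[
1+\sum_{j\ge1}s_j^2=\|r\|_2^2=\int\frac{\int k_z(y)^2d\mu(z)}{f(y)}\,dy,
\]
and the integrand is at most $\overline k(y)$. Next, write $k_z=\underline k+(1-\alpha)\tilde k_z$, where $\alpha=\int\underline k$ and $\tilde k_z$ is a density. Then
\[
\Var_\mu(Kv)\le(1-\alpha)^2\iint v^2\tilde k_z\,d\mu(z)\le(1-\alpha)\int v^2f.
\]
Taking $v$ centered gives $s_1^2\le1-\alpha$.

(ii) The density $f$ is pointwise continuous in $\theta$, so it is $L^1$-continuous by Scheff\'e's lemma. The law of $(X,m(X))$ is the unique optimal quadratic coupling of $g$ and $\mu$. By stability of optimal couplings \cite[Theorem 5.20]{Vil}, it is weakly continuous in $\theta$. Since $\int vk_z$ is continuous in $(\sigma,z)$, the claim holds for continuous $u$. The general case follows by $L^1$-approximation, because $g$ is uniformly bounded.

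(iii) By the formula in (i) and dominated convergence, $\|r\|_2^2$ is continuous in $\theta$. When both spaces are discretized, $\|r'\|_2^2$ is continuous by (ii). It increases to $\|r\|_2^2$ as $\ell\to\infty$, by martingale convergence. Dini's theorem makes the convergence uniform. Each $s_j'$ is continuous and $|s_j-s_j'|\le\sqrt e$, so $s_j$ is continuous too.

(iv) The density $f_\mu$ determines $\mu^*$ near the origin, and $\mu^*$ is entire because $\cZ$ is compact. Thus $\theta\mapsto(\sigma,g,f)$ is a continuous injection on a compact set, and its inverse is uniformly continuous. In each experiment, Chebyshev's inequality shows that the empirical measures estimate $g$ and $f$ uniformly in a metric of weak convergence. A minimum distance estimator over increasingly fine finite nets is therefore uniformly consistent. \hfill$\Box$

\subsection{Proof of Lemma~\ref{cells}}

Let $L=dP/dQ$, and let $L'$ be its conditional expectation under $Q$ given the cells. Then $L'=dP^\cB/dQ$, and
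\[
4\|P-P^\cB\|^2\le E_Q(L-L')^2=E_QL^2-E_QL'^2.
\]
Let $\mathsf h_k$ denote the complete homogeneous symmetric polynomial of degree $k$. For $0\le\beta_j<1$,
\begin{equation}\label{hk}
\mathsf h_n(1,\beta_1,\beta_2,\dots)=\sum_{k\le n}\mathsf h_k(\beta)\le\sum_{k\ge0}\mathsf h_k(\beta)=\prod_j(1-\beta_j)^{-1}.
\end{equation}

\emph{Random designs.} Here $L=\frac1{n!}\sum_\pi\prod_ir(X_i,Y_{\pi(i)})$, and $L'$ is the same expression with $r'$ in place of $r$. The function $L$ is the kernel of $K^{\otimes n}$ composed with the projection on symmetric tensors. Its squared Hilbert--Schmidt norm is therefore $E_QL^2=\mathsf h_n(1,s_1^2,s_2^2,\dots)$, which is the formula of Bai and Hsing \cite{BH}. This proves the first claim. Put $\Pi'=\prod_{j\ge1}(1-s_j'^2)^{-1}$. Since $s_j'\le s_j$, each difference $\mathsf h_k(s^2)-\mathsf h_k(s'^2)$ is non-negative. Hence
\[
E_QL^2-E_QL'^2\le\Pi-\Pi'=\Pi\Big(1-\prod_j\frac{1-s_j^2}{1-s_j'^2}\Big)\le\frac{e\,\Pi}{1-s_1^2}.
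\]

\emph{Fixed design.} Put $r_i=k_{z_i}/f$, and let $r_i'$ be its conditional expectation given the cells. Let $A$, $A'$ and $E$ be the Gram matrices in $L^2(f)$ of the families $r_i/\sqrt n$, $r_i'/\sqrt n$ and $(r_i-r_i')/\sqrt n$. Then
\[
A=A'+E,\qquad\tr E=e,\qquad A'\mathbf 1=\mathbf 1,\qquad E\mathbf 1=0.
\]
The nonzero eigenvalues of $A$ on $\mathbf 1^\perp$ are the nonzero $s_j^2$, $j\ge1$. Define $F(t)=\frac{n^n}{n!}\Perm(A'+tE)$. Expanding the square of $L=\frac1{n!}\sum_\pi\prod_ir_{\pi(i)}(Y_i)$ gives $E_QL^2=F(1)$. In the same way, $E_QL'^2=F(0)$.

We recall an inequality of Han and Niles-Weed \cite{HN}. Let $B\succeq0$ have eigenvalues $\beta$, and let $\zeta$ be a circular complex Gaussian vector with covariance $B$. Wick's formula and the arithmetic-geometric mean inequality give
\[
\Perm B=E\prod_i|\zeta_i|^2\le n^{-n}E|\zeta|^{2n}=\frac{n!}{n^n}\mathsf h_n(\beta).
\]
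With \eqref{hk}, this gives $F(1)\le\Pi$, which is the first claim.

For the second claim, we may assume $e>0$. Take $t=(1-s_1^2)/(2e)\ge1$. On $\mathbf 1^\perp$ we have $A'\preceq A\preceq s_1^2I$, so the eigenvalues of $A'+tE$ there are less than $1$. On the same subspace,
\[
\det(I-A'-tE)\ge\det(I-A')\big(1-t\tr[(I-A')^{-1}E]\big)\ge\frac1{2\Pi}.
\]
Therefore $F(t)\le2\Pi$. Finally, $\Perm B=\langle v,B^{\otimes n}v\rangle$ with $v=(n!)^{-1/2}\sum_\pi e_{\pi(1)}\otimes\dots\otimes e_{\pi(n)}$. Since $A'$ and $E$ are positive semidefinite, $F$ is a polynomial with non-negative coefficients. It follows that
\[
F(1)-F(0)\le\frac{F(t)}t\le\frac{4e\,\Pi}{1-s_1^2}.\tag*{$\Box$}
\]

\subsection{Proof of Lemma~\ref{counts}}

The vector $T$ is a sum of independent bounded lattice vectors. Since $k_z\ge\underline k>0$ and $g$ is bounded below, each summand gives probability at least some fixed $p_*>0$ to the origin and to each basis vector. This proves positive definiteness, and continuity follows from Lemma~\ref{basic}(ii) and the continuity of $\int_bk_z$. The characteristic function $\chi$ of each summand satisfies
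\[
1-|\chi(t)|^2\ge2p_*^2\sum_i(1-\cos t_i),
\]
so $|\chi(t)|\le e^{-c_0|t|^2}$ for some $c_0>0$ when all $|t_i|\le\pi$. The central limit theorem and dominated convergence in the Fourier inversion formula now give pointwise convergence of the density of $(T+W-ET)/\sqrt{n'}$. Scheff\'e's lemma concludes. \hfill$\Box$

\subsection{Proof of Lemma~\ref{amp}}

Let $\underline f>0$ be the common lower bound, and fix $\epsilon>0$. For $f_0\in\cF$, let $h$ be the density proportional to $\min(f_0,M\underline f)$. For large $M$, $\chi^2(h,f_0)<\epsilon$. Since $h/f$ is bounded uniformly over $f\in\cF$, the map $f\mapsto\chi^2(h,f)$ is continuous. So finitely many open sets of the form $\{f:\chi^2(h,f)<\epsilon\}$ cover $\cF$.

A totally bounded class admits a uniformly $L^1$-consistent estimator \cite{Ya}. Using a Lebesgue number of the cover, we can therefore select from the first $\lfloor t/2\rfloor$ observations a density $\hat h$ with $\chi^2(\hat h,f)<\epsilon$, with probability tending to one uniformly in $f$.

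Draw $j$ points from $\hat h$, and shuffle them with the other $t'=\lceil t/2\rceil$ observations. Condition on the first half. The likelihood ratio of the shuffled block with respect to $f^{\otimes(t'+j)}$ has second moment $E(1+\chi^2(\hat h,f))^{|I\cap I'|}$. Here $I$ and $I'$ are independent uniform subsets of size $j$ of $\{1,\dots,t'+j\}$. The hypergeometric law is dominated by the binomial law in convex order. When $\chi^2(\hat h,f)<\epsilon$, the second moment is thus at most $(1+\epsilon j/t')^j\le e^{2\epsilon R^2}$. Let $t\to\infty$, and then $\epsilon\to0$. \hfill$\Box$

\subsection{Proof of Lemma~\ref{low}}

Pass to a subsequence along which the deficiency tends to its lower limit $\delta$. Compose $M_n$ with a nearly optimal kernel from $\cE_n$ to $\cF_n$, and then with $\hat t_n$. This gives randomized estimators $\tilde t_n$ in the experiment $\cN(t,\diag a)$. For every open, symmetric, convex set $C$ and every $t$,
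\[
\liminf_nP_t(\tilde t_n-t\in C)\ge\cN(0,\diag b)(C)-\delta-\epsilon(1+|t|).
\]
Integrate against the prior $\cN(0,\tau^2I)$ and use Fatou's lemma. The posterior is Gaussian with variances $(a_i^{-1}+\tau^{-2})^{-1}$. By Anderson's inequality, the Bayes probability of $\{\tilde t_n-t\in C\}$ is at most the mass of $C$ under the centered Gaussian law with these variances. Let $\epsilon\to0$, and then $\tau\to\infty$. We obtain
\[
\delta\ge\cN(0,\diag b)(C)-\cN(0,\diag a)(C).
\]
Taking the supremum over $C$ and using \eqref{anderson} completes the proof. \hfill$\Box$

\end{document}
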